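\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ut}{\underline{t}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uz}{\underline{z}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
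\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Height Filtration for Pfaffian Thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be the ring of polynomial functions on complex skew-symmetric $n\times n$ matrices. Perlman determined the modules $\Ext^{\bullet}_S(S/I,S)$ for all $\GL_n(\mathbb{C})$-invariant ideals $I$, together with the kernels, images and cokernels of the maps induced by inclusions of such ideals. We give a short proof of this theorem. It uses one filtration of $S/I$, which is functorial in $I$ and whose layers contribute to disjoint sets of isotypic components of Ext. We also recover Perlman's theorem on the regularity of ordinary, saturated and symbolic powers of Pfaffian ideals, in its full range, with a direct estimate in place of the inductive optimization.
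\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a complex vector space of dimension $n\geq 2$. The group $\GL=\GL(W)$ acts on $S=\Sym(\bw^2W)$, the polynomial ring in the entries of a generic skew-symmetric matrix, and it preserves the ideal $I_{2k}$ generated by the $2k\times 2k$ Pfaffians. The schemes defined by $\GL$-invariant ideals are the equivariant \defi{Pfaffian thickenings}. Perlman \cite{Per} computed their Ext modules and derived from them the Castelnuovo--Mumford regularity of large powers of $I_{2k}$. The purpose of this note is to give simpler proofs of both results. We state the numerical one first. In it, $(-)^{\sat}$ is saturation with respect to the maximal homogeneous ideal, and $I_{2k}^{(d)}$ is a symbolic power.

\begin{theoremA}[{\cite[Theorem A]{Per}}]
Suppose that $2<2k\leq n-2$ and $d\geq 1$. If $d\geq 2\lfloor n/2\rfloor-2$, then
\[
\reg\big(I_{2k}^{(d)}\big)=dk\qquad\text{and}\qquad
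\reg\big(I_{2k}^d\big)=\reg\big((I_{2k}^d)^{\sat}\big)=dk+\left\lfloor\frac{(k-1)^2}{2}\right\rfloor .
\]
For all smaller $d$ one has $\reg(I_{2k}^d)\geq\reg((I_{2k}^d)^{\sat})>dk$, and for $d\leq n-4$ one has $\reg(I_{2k}^{(d)})>dk$.
\end{theoremA}

The regularity of a finitely generated graded $S$-module $M$ is given by \cite[Proposition 20.16]{Eis}
\begin{equation}\label{regext}
\reg(M)=\max\{-e-j\mid \Ext^j_S(M,S)_e\neq 0\},
\end{equation}
and $\reg(I)=\reg(S/I)+1$ for a proper nonzero homogeneous ideal $I$. This links Theorem A to the main theorem of \cite{Per}, on which all the applications in that paper rest.

\begin{theoremB}[{\cite[Theorem F]{Per}}]
For every $\GL$-invariant ideal $I\subseteq S$ there is a finite set $\cM(I)$ of equivariant $S$-modules such that, for all $j\geq 0$,
\begin{equation}\label{extsum}
\Ext^j_S(S/I,S)\cong\bigoplus_{M\in\cM(I)}\Ext^j_S(M,S).
\end{equation}
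The set $\cM(I)$ is given explicitly in Definition \ref{defZ}, and the summands in Theorem \ref{extcone}. If $I\supseteq J$ are invariant ideals and $\psi:\Ext^j_S(S/I,S)\to\Ext^j_S(S/J,S)$ is the induced map, then
\begin{equation}\label{maps}
\begin{gathered}
\ker\psi\cong\bigoplus_{M\in\cM(I)\setminus\cM(J)}\Ext^j_S(M,S),\qquad
\operatorname{im}\psi\cong\bigoplus_{M\in\cM(I)\cap\cM(J)}\Ext^j_S(M,S),\\
\operatorname{coker}\psi\cong\bigoplus_{M\in\cM(J)\setminus\cM(I)}\Ext^j_S(M,S).
\end{gathered}
\end{equation}
All of these are isomorphisms of graded $\GL$-representations.
\end{theoremB}

The members of $\cM(I)$ are among the modules $J_{\uz,l}$ of Raicu--Weyman \cite{RW}. In \cite{Per}, Theorem B is obtained by transporting Raicu's proof for generic matrices \cite[Section 3]{Rai18} and replacing two of its lemmas. That proof constructs a filtration with factors $J_{\uz,l}$, embeds each factor in the quotient of $S$ by an auxiliary ideal built from rectangular partitions, and compares the Ext modules of several such auxiliary quotients. The maps $\psi$ need an additional argument. Raicu points out in \cite[Section 4]{Rai17} that the method has to treat a large class of ideals in order to treat a single one.

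Our proof needs no such auxiliary family. The partitions occurring in $J_{\uz,l}$ form a \defi{cone}, to which we assign the \defi{height} $z_1-2l$. The partitions occurring in $S/I$ split into maximal cones, and we filter $S/I$ by their heights. The height can be read off from the highest weight of any constituent of $\Ext^\bullet_S(J_{\uz,l},S)$. So Ext of $S/I$ is the direct sum of Ext of the layers, \emph{naturally in $I$}. Each layer is in turn a direct sum of modules whose Ext lives in cohomological degrees of one parity. This gives (\ref{extsum}) and (\ref{maps}) together. For Theorem A, the upper bound is proved in \cite[Section 5.1]{Per} by an induction on $n$ with four cases, modeled on \cite[Section 4]{Rai18}, whose boundary case uses the regularity of basic invariant ideals. We replace all of this by one count of boxes in a Young diagram (Proposition \ref{upper}).

Several ingredients are not new. An extreme entry of the highest weight and the parity of the cohomological degree are already used to separate representations in \cite{Rai18} and \cite[Lemmas 3.9 and 3.10]{Per}, and parity is used in \cite{RW}. Section \ref{seccone} is a condensed form of the calculation in \cite[Section 3.1]{Per}. Maximal cones are an analogue for partitions of the standard pairs of Sturmfels--Trung--Vogel \cite{STV}; for symmetric monomial ideals, Murai--Raicu \cite{MR} relate the same indexing sets to dual generators. What we add is the height filtration with its functoriality, and the proof of Proposition \ref{upper}.

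No result of \cite{Per} or \cite{Rai18} is assumed. We use three earlier results, all of which are also inputs to \cite{Per}: the description of invariant ideals by Abeasis--Del Fra, the formula of Raicu--Weyman expressing Ext of a single $J_{\uz,l}$ as sheaf cohomology, and Bott's theorem. Each is stated below.\\

\noindent\textbf{Organization.} Section \ref{prelim} recalls the invariant ideals and introduces cones. Section \ref{secext} computes Ext for one cone and then proves Theorem B. Section \ref{secreg} proves Theorem A, and Section \ref{secexample} shows the filtration in an example.

\section{Preliminaries}\label{prelim}

Put $m=\lfloor n/2\rfloor$ and $N=\binom n2$. We write $S_\lambda$ for the Schur functor of a dominant (that is, weakly decreasing) integral weight $\lambda$, and $|\lambda|$ for the sum of its entries. Let $\cP$ be the set of partitions $\uy=(y_1\geq\cdots\geq y_m\geq 0)$, ordered entrywise. For $c\geq 0$, the partition $\uy(c)$ has parts $\min(y_i,c)$. The sequence $\uy^{(2)}=(y_1,y_1,y_2,y_2,\dots)$ repeats each entry twice. Partitions are padded with zeros when needed, and $(b^a)$ stands for $a$ entries equal to $b$. By \cite[Proposition 2.3.8]{Wey},
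\begin{equation}\label{cauchy}
S=\bigoplus_{\uy\in\cP}V_{\uy},\qquad\text{where }V_{\uy}=S_{\uy^{(2)}}W.
\end{equation}
By a \defi{subquotient} we mean a module $M=A/B$, where $B\subseteq A\subseteq S$ are invariant ideals. We write $[M]\subseteq\cP$ for the set of $\uy$ such that $V_{\uy}$ occurs in $M$. The grading on $M$ and on $\Ext^j_S(M,S)$ is determined by the action of the scalars in $\GL$. Thus equivariant maps preserve degrees, and $S_\lambda W^*$ always lies in degree $-|\lambda|/2$.

Abeasis and Del Fra \cite{ADF} proved that the ideal $I_{\uz}$ generated by $V_{\uz}$ satisfies $[I_{\uz}]=\{\uy\mid\uy\geq\uz\}$. Hence $I\mapsto[I]$ is a bijection from invariant ideals to upward closed subsets of $\cP$, and every invariant ideal has the form $I_{\cX}=\sum_{\ux\in\cX}I_{\ux}$ with $\cX$ finite. Their description of powers \cite[Theorems 4.1 and 5.1]{ADF} reads
\begin{equation}\label{powers}
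\uy\in[I_{2k}^d]\iff\sum_{i=1}^m\min(y_i,d)\geq kd,
\qquad\quad
\uy\in[I_{2k}^{(d)}]\iff\sum_{i=k}^m y_i\geq d.
\end{equation}

For $\uy\in\cP$ and $0\leq l\leq m$, let
\[
C(\uy,l)=\{\ux\in\cP\mid x_i=y_i\text{ for all }i>l\}.
\]
Since the first $l$ parts can be made arbitrarily large,
\begin{equation}\label{meets}
C(\uy,l)\text{ meets }[I_{\cX}]\iff\text{some }\ux\in\cX\text{ has }x_i\leq y_i\text{ for all }i>l.
\end{equation}
When $l<m$ we call $C=C(\uy,l)$ a \defi{cone} of \defi{level} $l$. Its least element is the \defi{vertex} $\uz=\uy(y_{l+1})$, and its \defi{height} is
\[
h(C)=y_{l+1}-2l=z_1-2l.
\]
The cones containing a given $\uy$ form a chain $\{\uy\}=C(\uy,0)\subset\cdots\subset C(\uy,m-1)$, along which the height strictly decreases. In particular,
\begin{equation}\label{sameheight}
\text{two cones of the same height are equal or disjoint.}
\end{equation}
The set $\{\uy\mid\uy\geq\uz\}\setminus C$ is upward closed. So $I_{\uz}$ has a unique equivariant quotient $J_C$ with $[J_C]=C$. This is the module called $J_{\uz,l}$ in \cite{Per}.

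\begin{definition}\label{defZ}
For an invariant ideal $I\neq 0$, let $\cZ(I)$ be the set of cones that are maximal under inclusion among the cones contained in $[S/I]$, and let $\cM(I)=\{J_C\mid C\in\cZ(I)\}$. We set $\cM(0)=\{S\}$.
\end{definition}

Because the cones through a point form a chain, \emph{$[S/I]$ is the disjoint union of the cones in $\cZ(I)$}. A cone with vertex $\uz$ and level $l$ lies in $\cZ(I)$ exactly when $C(\uz,l+1)$ meets $[I]$ and $C(\uz,l)$ does not. For $I=I_{\cX}$ this is decided by (\ref{meets}). It forces $z_1=z_{l+1}<x_{l+1}$ for some $\ux\in\cX$, so $\cZ(I)$ is finite.

\begin{remark}
These are the same sets as in \cite[Definition 3.5]{Per}. There a pair $(\uz,l)$ is admitted if, with $c=z_1$, the least value of the column length $x'_{c+1}$ among those $\ux\in\cX$ with $\ux(c)\leq\uz$ is $l+1$. This implies $z_{l+1}=c$. When $z_{l+1}=c$ and $p\in\{l,l+1\}$, the conditions $\ux(c)\leq\uz$ and $x'_{c+1}\leq p$ together say that $x_i\leq z_i$ for all $i>p$. Now apply (\ref{meets}).
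\end{remark}

\section{Ext Modules of Invariant Ideals}\label{secext}

\subsection{Ext modules and regularity for one cone}\label{seccone}

Given a cone $C$ of level $l$ with vertex $\uz$, we will always write
\[
c=z_1,\qquad r=n-2l,\qquad \sigma=z_{l+1}+\cdots+z_m,\qquad \uw=(z_{l+1},\dots,z_m)^{(2)}\in\mathbb{Z}^r.
\]
Thus $w_1=c$ and $|\uw|=2\sigma$, and $w_r=0$ if $n$ is odd. Let $\mathbb{G}$ be the Grassmannian of $2l$-dimensional quotients of $W$, with tautological quotient bundle $\cQ$ and subbundle $\cR$. By \cite[Lemma 2.5]{RW}, there is a unique equivariant $S$-module that is generated by $V_{\uz}$ and isomorphic to $\bigoplus_{\uy\in C}V_{\uy}$ as a representation. This module, which is therefore $J_C$, satisfies by the same lemma
\begin{equation}\label{RW}
\Ext^j_S(J_C,S)\cong H^{N-\binom{2l}2-j}(\mathbb{G},\mathcal{E}\otimes S_{\uw}\cR)^*\otimes\det\big(\bw^2W^*\big),
\end{equation}
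where $\mathcal{E}=(\det\cQ)^{\otimes c}\otimes\det(\bw^2\cQ^*)\otimes\Sym(\bw^2\cQ^*)$. The lemma is stated for $l\geq 1$. For $l=0$ the module $J_C=V_{\uz}$ is killed by the variables, and (\ref{RW}) follows from the Koszul complex.

We use Bott's theorem \cite[Corollary 4.1.9]{Wey} in the following form. Let $\beta\in\mathbb{Z}^{2l}$ be dominant and let $\rho=(n-1,\dots,1,0)$. If $(\beta,\uw)+\rho$ has a repeated entry, then $S_\beta\cQ\otimes S_{\uw}\cR$ has no cohomology. Otherwise, let $\mu+\rho$ be its decreasing rearrangement. Then the only nonzero cohomology group is $H^q=S_\mu W$, where $q$ is the number of inversions of the sorting permutation.

Let $\cT(C)$ be the set of partitions $\ut=(l=t_1\geq\cdots\geq t_r\geq 0)$ for which the integers
\[
v_i=w_i-2t_i\qquad(1\leq i\leq r)
\]
are weakly decreasing. For $\ut\in\cT(C)$, let $\Lambda(C,\ut)$ be the set of weights $\lambda=\mu+((n-1)^n)$, where $\mu\in\mathbb{Z}^n$ is dominant and has the form
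\begin{equation}\label{shape}
\mu=(v_1,\ \underbrace{\ast\ \cdots\ \ast}_{t_1-t_2\text{ pairs}},\ v_2,\ \underbrace{\ast\ \cdots\ \ast}_{t_2-t_3\text{ pairs}},\ \dots,\ v_r,\ \underbrace{\ast\ \cdots\ \ast}_{t_r\text{ pairs}}).
\end{equation}
Here a pair consists of two adjacent equal entries, so that $v_i$ stands in position $2l+i-2t_i$.

\begin{theorem}[{cf.\ \cite[Theorem 3.3]{Per}}]\label{extcone}
For every cone $C$ of level $l$ and every $j$,
\[
\Ext^j_S(J_C,S)\cong\bigoplus_{\substack{\ut\in\cT(C)\\ j=N-\binom{2l}2-2|\ut|}}\ \bigoplus_{\lambda\in\Lambda(C,\ut)}S_\lambda W^*.
\]
In particular, if $S_\lambda W^*$ occurs in $\Ext^j_S(J_C,S)$, then
\begin{equation}\label{twofacts}
\lambda_1=h(C)+n-1\qquad\text{and}\qquad j\equiv N-l\pmod 2.
\end{equation}
\end{theorem}

\begin{proof}
The case $l=0$ is (\ref{RW}), so let $l\geq 1$. We have $\det(\bw^2\cQ)=(\det\cQ)^{\otimes(2l-1)}$. By (\ref{cauchy}) applied to $\cQ^*$, the bundle $\mathcal{E}$ is the sum of the $S_{\alpha^{(2)}}\cQ$ over all dominant $\alpha\in\mathbb{Z}^l$ with $\alpha_1\leq c-2l+1$.

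Suppose that $\gamma=(\alpha^{(2)},\uw)+\rho$ has distinct entries. Its first $2l$ entries decrease and form $l$ blocks of two consecutive integers, and its last $r$ entries decrease as well. Sorting shuffles the two lists and cannot break a block. So the $i$-th of the last $r$ entries moves left past $t_i$ whole blocks, where $l\geq t_1\geq\cdots\geq t_r\geq 0$. There are $2|\ut|$ inversions, we have $\mu_{2l+i-2t_i}=w_i-2t_i$, and each block becomes a pair in $\mu$. If $t_1<l$, the first block does not move, and $\alpha_1=\mu_1\geq w_1-2t_1\geq c-2l+2$, which is excluded. Hence $\ut\in\cT(C)$ and $\mu$ has the form (\ref{shape}).

Conversely, take $\ut\in\cT(C)$ and a dominant $\mu$ of the form (\ref{shape}). In $\mu+\rho$, move the entries in the positions $2l+i-2t_i$ to the end, keeping their order. The result is $(\alpha^{(2)},\uw)+\rho$ for a dominant $\alpha$. Since the first entry was among those moved, $\alpha_1<\mu_1=c-2l$. The two constructions are mutually inverse. The formula now follows from Bott's theorem and (\ref{RW}), because $\det(\bw^2W^*)=(\det W^*)^{\otimes(n-1)}$. For (\ref{twofacts}), note that $v_1=h(C)$ and $\binom{2l}2\equiv l\pmod 2$.
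\end{proof}

The following consequence is needed only for Theorem A. For $\ut\in\cT(C)$, let $p_1\geq\cdots\geq p_l\geq 1$ be the column lengths of the Young diagram of $\ut$, and put
\begin{equation}\label{defg}
g(C,\ut)=\sigma+\sum_{i=1}^l\,(2l-1+p_i+v_{p_i}).
\end{equation}

\begin{corollary}\label{regcone}
We have $\reg(J_C)=\max\{g(C,\ut)\mid\ut\in\cT(C)\}$.
\end{corollary}

\begin{proof}
In (\ref{shape}), the entry $v_p$ is followed by one pair for each column of $\ut$ of length $p$. For fixed $\ut$, the size of $\lambda$ is largest when these pairs take the value $v_p$, and then $|\lambda|/2=N+\sigma-|\ut|+\sum_i v_{p_i}$. Subtracting $j=N-l(2l-1)-2|\ut|$ leaves $g(C,\ut)$. Now apply (\ref{regext}).
\end{proof}

\subsection{Proof of Theorem B}

We need one lemma about cones of equal level, and one comparing maximal cones.

\begin{lemma}\label{onelevel}
Let $M$ be a subquotient such that $[M]$ is the union of a finite set $\cZ$ of cones of level $l$. Then $\Ext^j_S(M,S)\cong\bigoplus_{C\in\cZ}\Ext^j_S(J_C,S)$ as representations. In particular, this vanishes unless $j\equiv N-l\pmod 2$.
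\end{lemma}

\begin{proof}
We use induction on $|\cZ|$, the case $M=0$ being clear. Choose $C\in\cZ$ whose vertex $\uz$ is maximal, and let $M'\subseteq M$ be the image of $I_{\uz}$. Then $[M']=\{\uy\in[M]\mid\uy\geq\uz\}$. The member of $\cZ$ containing such a $\uy$ has vertex $\uy(y_{l+1})\geq\uz$, so it is $C$. Thus $[M']=C$ and $M'\cong J_C$, and the induction hypothesis applies to $M/M'$. By (\ref{twofacts}), both $M'$ and $M/M'$ have Ext only in degrees $j\equiv N-l$. So the connecting maps for $0\to M'\to M\to M/M'\to 0$ vanish.
\end{proof}

\begin{lemma}\label{monotone}
Let $I\supseteq J\neq 0$ be invariant ideals, and let $C\in\cZ(J)$ and $C'\in\cZ(I)$ have levels $l$ and $l'$. If $\ux\leq\uy$ for some $\ux\in C$ and $\uy\in C'$, then $h(C)\leq h(C')$, and equality implies $l=l'$.
\end{lemma}

\begin{proof}
The cone $C'=C(\uy,l')$ misses $[I]$, hence $[J]$. By (\ref{meets}), $C(\ux,l')$ misses $[J]$ too, so $l\geq l'$ by maximality of $C$. Therefore $x_{l+1}\leq y_{l'+1}$, and $h(C')-h(C)\geq 2(l-l')\geq 0$.
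\end{proof}

\begin{proof}[Proof of Theorem B]
Assume first that $I\supseteq J\neq 0$.

\smallskip
\textbf{Step 1: the filtration.} For $a\in\mathbb{Z}$, let $F^aI$ be the sum of $I$ and all $V_{\uy}$ such that $\uy$ lies in a cone of $\cZ(I)$ of height at least $a$. Lemma \ref{monotone} with $J=I$ shows that $[F^aI]$ is upward closed. So the $F^aI$ form a decreasing chain of ideals, equal to $S$ for $a\ll 0$ and to $I$ for $a\gg 0$. Put $G^a(I)=F^aI/F^{a+1}I$. By the equality case of the lemma, the cones of $\cZ(I)$ with height $a$ and a fixed level $l$ index an $S$-submodule $G^{a,l}(I)$ of $G^a(I)$. Hence, as $S$-modules,
\[
G^a(I)=\bigoplus_l G^{a,l}(I).
\]
Finally, Lemma \ref{monotone} with $\ux=\uy$ gives $F^aJ\subseteq F^aI$, and thus a map $\varphi:G^a(J)\to G^a(I)$.

\smallskip
\textbf{Step 2: separating the layers.} For a subquotient $M$, let $E^j_a(M)$ be the sum of the isotypic components of $\Ext^j_S(M,S)$ of types $S_\lambda W^*$ with $\lambda_1=a+n-1$. Then $\Ext^j_S(-,S)=\bigoplus_aE^j_a$, and each $E^\bullet_a$ inherits the long exact sequences of Ext. By Lemma \ref{onelevel} and (\ref{twofacts}), we have $E^\bullet_a(G^b(I))=0$ for $b\neq a$. It follows that $E^\bullet_a$ vanishes on $F^{a+1}I/I$ and on $S/F^aI$, so both of the maps
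\[
S/I\twoheadrightarrow S/F^{a+1}I\hookleftarrow G^a(I)
\]
induce isomorphisms on $E^j_a$. Also $E^j_a(G^a(I))=\Ext^j_S(G^a(I),S)$. Summing over $a$ gives
\begin{equation}\label{natural}
\Ext^j_S(S/I,S)\cong\bigoplus_a\Ext^j_S(G^a(I),S)=\bigoplus_{a,l}\Ext^j_S(G^{a,l}(I),S),
\end{equation}
and Lemma \ref{onelevel} yields (\ref{extsum}). All the maps used here are induced by the identity of $S$. So (\ref{natural}) identifies $\psi$ with the direct sum over $a$ of the maps $\Ext^j_S(\varphi,S)$.

\smallskip
\textbf{Step 3: the map on one layer.} The map $\varphi$ is an isomorphism on each $V_{\uy}$ that occurs in both $G^a(J)$ and $G^a(I)$, and is zero on the others. By (\ref{sameheight}), the common $\uy$ are exactly those in the cones of height $a$ of $\cZ(I)\cap\cZ(J)$. So $\varphi$ is a direct sum of maps $G^{a,l}(J)\to G^{a,l}(I)$. The kernel $K$, image $P$ and cokernel $Q$ of such a map are subquotients, indexed by the cones of height $a$ and level $l$ in
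\[
\cZ(J)\setminus\cZ(I),\qquad\cZ(I)\cap\cZ(J),\qquad\cZ(I)\setminus\cZ(J),
\]
respectively. By Lemma \ref{onelevel}, all three have Ext only in degrees $j\equiv N-l$. The long exact sequences therefore break up into
\begin{gather*}
0\longrightarrow\Ext^j_S(Q,S)\longrightarrow\Ext^j_S(G^{a,l}(I),S)\longrightarrow\Ext^j_S(P,S)\longrightarrow 0,\\
0\longrightarrow\Ext^j_S(P,S)\longrightarrow\Ext^j_S(G^{a,l}(J),S)\longrightarrow\Ext^j_S(K,S)\longrightarrow 0.
\end{gather*}
Thus the $(a,l)$-summand of $\psi$ has kernel $\Ext^j_S(Q,S)$, image $\Ext^j_S(P,S)$ and cokernel $\Ext^j_S(K,S)$. Applying Lemma \ref{onelevel} to each and summing over $a$ and $l$ proves (\ref{maps}).

\smallskip
It remains to allow the zero ideal. For $I=0$ there is nothing to prove. If $I\neq J=0$, then $\cM(I)\cap\cM(J)$ is empty, and $\psi=0$ because its source vanishes for $j=0$ and its target for $j>0$. So (\ref{maps}) follows from (\ref{extsum}).
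\end{proof}

\section{Regularity of Powers of Pfaffian Ideals}\label{secreg}

In this section $d\geq 1$ and $2<2k\leq n-2$, so that $2\leq k\leq m-1$. For a cone of level $l$ we keep the notation of Section \ref{seccone} and put $s=k-l$.

\subsection{The maximal cones of a power}

The descriptions that follow are those of \cite[Section 5]{Rai18} and \cite[Section 5.2]{Per}; we read them off from Definition \ref{defZ}. By (\ref{powers}), a cone lies in $\cZ(I_{2k}^d)$ if and only if
\[
ld+\sum_{i>l}\min(z_i,d)<kd\leq(l+1)d+\sum_{i>l+1}\min(z_i,d).
\]
This forces $c<d$, and is therefore equivalent to
\begin{equation}\label{conepower}
(s-1)d+c\leq\sigma\leq sd-1.
\end{equation}
In particular $c\leq d-1$ and $s\geq 1$.

Again by (\ref{powers}), the set $[S/I_{2k}^{(d)}]$ is the union of the cones of level $k-1$ with $\sigma\leq d-1$, and it contains no cone of higher level. So $\cZ(I_{2k}^{(d)})$ consists of the cones of level $k-1$ in $\cZ(I_{2k}^d)$.

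For any invariant $I\neq 0$, the set $\cZ(I^{\sat})$ consists of the cones of positive level in $\cZ(I)$. Indeed, the $\uy$ for which $C(\uy,1)$ meets $[I]$ form an upward closed set by (\ref{meets}). This set is the union of $[I]$ and the finitely many cones of level $0$ in $\cZ(I)$, so it is contained in $[I^{\sat}]$. Suppose instead that $C(\uy,1)$ misses $[I]$, and take highest weight vectors $f\in V_{\uy}$ and $x\in\bw^2W$. For every $e$, the product $x^ef$ is a nonzero element of $V_{\uy+(e,0,\dots,0)}$, so it is not in $I$. Thus $\uy\notin[I^{\sat}]$.

For $0\leq l\leq k-1$, let $R_l$ be the maximum of $g(C,\ut)$ over the cones $C$ of level $l$ satisfying (\ref{conepower}) and over $\ut\in\cT(C)$, with $R_l=-\infty$ if there is no such cone. Theorem B and Corollary \ref{regcone} give
\begin{equation}\label{regR}
\begin{gathered}
\reg\big(I_{2k}^d\big)=1+\max_{0\leq l\leq k-1}R_l,\qquad
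\reg\big((I_{2k}^d)^{\sat}\big)=1+\max_{1\leq l\leq k-1}R_l,\\
\reg\big(I_{2k}^{(d)}\big)=1+R_{k-1}.
\end{gathered}
\end{equation}

\subsection{An upper bound}

\begin{proposition}\label{upper}
If $d\geq 2m-2$, then $R_l\leq dk-1+2l(k-1-l)$ for $0\leq l\leq k-1$.
\end{proposition}

\begin{proof}
Let $C$ be a cone of level $l$ satisfying (\ref{conepower}), and let $\ut\in\cT(C)$. Put $D=d-2l$, so that $v_i\leq v_1=c-2l\leq D-1$ for all $i$. Define the excess of the $i$-th column of $\ut$ to be
\[
e_i=p_i+v_{p_i}-(D+2s-1).
\]
Then $g(C,\ut)=\sigma+l(d+2s-2)+\sum_ie_i\leq dk-1+2l(s-1)+\sum_ie_i$, so it suffices to show that $\sum_ie_i\leq 0$.

Suppose not. Let $b$ be the first index with $e_b\geq 1$, and put $p=p_b$. Then $\sum_{i\geq b}e_i\geq 1$. We have $p_i-2s=e_i+(D-1-v_{p_i})$, and the last bracket is non-negative. Hence $p>2s$ and $\sum_{i\geq b}(p_i-2s)\geq D-v_p$. Counting the boxes in the first $p$ rows of $\ut$ by columns gives
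\[
t_1+\cdots+t_p=(b-1)p+\sum_{i\geq b}p_i\geq 2sl+D-v_p.
\]
Therefore $2sd>|\uw|\geq\sum_{i\leq p}(v_i+2t_i)\geq pv_p+4sl+2(D-v_p)$, that is,
\begin{equation}\label{small}
(p-2)\,v_p<(2s-2)D.
\end{equation}

Next we check that $p\leq D+2$. This holds if $p\leq 2m-2l$, because $d\geq 2m-2$. Otherwise $n$ is odd and $p=r\leq D+3$. But then $v_p=-2t_r\leq-2$ and $e_b\leq 2-2s\leq 0$, contrary to the choice of $b$.

So $p-2$ and $v_p$ are both at most $D$, and $D\geq p-2>0$. Expanding $(D-(p-2))(D-v_p)\geq 0$ and using $e_b\geq 1$, we obtain
\[
(p-2)\,v_p\geq(p-2+v_p-D)D\geq(2s-2)D,
\]
which contradicts (\ref{small}).
\end{proof}

\subsection{Proof of Theorem A}

The lower bounds come from three explicit choices of $(C,\ut)$. The first two are essentially those of \cite[Section 5]{Per}.

\begin{lemma}\label{lower}
The following hold.
\begin{enumerate}
\item If $d\geq n-3$, then $R_l\geq dk-1+2l(k-1-l)$ for $0\leq l\leq k-1$.
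\item If $d\leq n-4$, then $R_{k-1}\geq dk$.
\item If $n$ is even and $d=n-3$, then $R_1\geq dk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $d\geq 2k-1\geq k+l$. Take the cone of level $l$ with vertex $((d-1)^k,s-1)$. It has $c=d-1$ and $\sigma=sd-1$, so it satisfies (\ref{conepower}). For $\ut=(l^{2s})$ we get $v=((d-1-2l)^{2s},s-1,s-1,0,\dots,0)$, which is weakly decreasing because $d\geq k+l$. All columns of $\ut$ have length $2s$, so $g(C,\ut)=sd-1+l(d+2s-2)=dk-1+2l(s-1)$.

(2) Take $l=k-1\geq 1$ and the vertex $((d-1)^k)$, so that $s=1$ and $\sigma=c=d-1$. Let $u$ be the least positive integer with $2u\geq 2l+1-d$, and note that $u\leq l$. For $\ut=(l,l,u^{r-2})$, the sequence $v=(d-1-2l,d-1-2l,-2u,\dots,-2u)$ is weakly decreasing. There are $u$ columns of length $r$ and $l-u$ of length $2$, so
\[
g(C,\ut)=d-1+u(n-1-2u)+(l-u)d=dk-1+u(n-1-2u-d).
\]
It remains to see that $2u+d\leq n-2$. For $u=1$ this is the hypothesis. For $u>1$, the minimality of $u$ gives $2u+d\leq 2l+2=2k\leq n-2$.

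(3) For $k\geq 3$ this follows from (1). For $k=2$, take $l=1$ and the vertex $(m-2,m-2,1^{m-2})$, so that $s=1$ and $\sigma=2m-4=d-1$. Then $\ut=(1^{n-2})$ lies in $\cT(C)$ and $v_{n-2}=-1$. Hence $g(C,\ut)=(d-1)+1+(n-2)-1=2d$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $d\geq 2m-2$, so that also $d\geq n-3$. Proposition \ref{upper} and Lemma \ref{lower}(1) give $R_l=dk-1+2l(k-1-l)$. The last term vanishes at $l=k-1$, and it attains its maximum $\lfloor(k-1)^2/2\rfloor$ at $l=\lfloor k/2\rfloor\geq 1$. The three equalities follow from (\ref{regR}). If $d<2m-2$, then either $d\leq n-4$, or $n$ is even and $d=n-3$. The remaining assertions follow from (\ref{regR}) and parts (2) and (3) of Lemma \ref{lower}.
\end{proof}

\section{Example: Two Thickenings for $n=6$}\label{secexample}

We revisit the pair $I=I_{(2,1,0)}\supset J=I_4^2$ studied in \cite[Section 7]{Per}. The table lists the maximal cones, together with the one nonzero Ext module of each, computed from Theorem \ref{extcone}.
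\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|l}
\text{cone} & \text{level} & \text{height} & \text{lies in} & \Ext^\bullet_S(J_C,S)\\ \hline
C_1=\{(y,0,0)\mid y\geq 0\} & 1 & -2 & \cZ(I),\ \cZ(J) & \Ext^6=\bigoplus_{b\leq 3}S_{(3,3,3,3,b,b)}W^*\\
C_2=\{(y,1,0)\mid y\geq 1\} & 1 & -1 & \cZ(J) & \Ext^6=\bigoplus_{b\leq 3}S_{(4,4,3,3,b,b)}W^*\\
C_3=\{(1,1,0)\} & 0 & 1 & \cZ(I) & \Ext^{15}=S_{(6,6,6,6,5,5)}W^*\\
C_4=\{(1,1,1)\} & 0 & 1 & \cZ(I),\ \cZ(J) & \Ext^{15}=S_{(6,6,6,6,6,6)}W^*
\end{array}
\]
The representation $V_{(1,1,0)}$ survives under $S/J\to S/I$. However, it lies in the layer of height $-1$ of the source and in the layer of height $1$ of the target, so $\varphi$ sends it to zero. Only $C_1$ and $C_4$ contribute to the image of $\varphi$. Accordingly, $\psi$ is injective for $j=6$, with cokernel $\Ext^6_S(J_{C_2},S)$, and surjective for $j=15$, with kernel $\Ext^{15}_S(J_{C_3},S)$.

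\end{document}
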